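\documentclass[runningheads,a4paper]{llncs}
\usepackage{a4wide}
\usepackage{algorithmic}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\mainmatter

\title{Strong Conflict-Free Coloring Made Simpler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong Conflict-Free Coloring Made Simpler}
\institute{}
\maketitle

\begin{abstract}
At SWAT 2010, Horev, Krakovski and Smorodinsky proved that $O(k\log n)$
colors suffice to color $n$ discs so that a point lying in $d$ of them sees
at least $\min\{k,d\}$ colors exactly once. Their main theorem gives the same
bound for Jordan regions of linear union-complexity, and the bound
$O(kn^{\alpha})$ for union-complexity $O(n^{1+\alpha})$, $\alpha>0$. Their
proof, like the shorter one found later by Jartoux et al.\ for the linear
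case, builds a whole auxiliary coloring for each color that it outputs. We
give a self-contained proof with no auxiliary colorings:

\begin{enumerate}
\item[(i)] A minimum-degree greedy rule produces a $k$-Strong Conflict-Free
coloring of every hypergraph. To verify this for a hyperedge, one inspects a
single step of the rule.

\item[(ii)] If any $m$ vertices induce $O(m^{1+\alpha})$ hyperedges of size
two, then the rule uses $O(k\sum_{j\le n}j^{\alpha-1})$ colors. This gives
both cases of the theorem at once.

\item[(iii)] The bound $O(k\log^2 n)$ for axis-parallel rectangles follows
as a corollary.
\end{enumerate}

The rule is deterministic and takes time polynomial in the size of the
hypergraph.\\

\noindent
\textbf{Key Words.} Conflict-Free colorings, Greedy algorithms,
Union-complexity, Geometric hypergraphs.
\end{abstract}

\section{Introduction and Preliminaries}
\label{sec:intro}

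Conflict-Free colorings go back to the work of Even et al.~\cite{even} on
assigning frequencies in cellular networks. Given a coloring of the vertices
of a finite hypergraph $H=(V,\E)$, call a color \emph{unique} in a hyperedge
$e$ if exactly one vertex of $e$ has it. The coloring is
\emph{Conflict-Free} if each non-empty hyperedge has a unique color.

The hypergraphs of interest come from geometry. For a finite family $\R$ of
planar regions and a point $p$, let $r(p)$ be the set of regions that contain
$p$. We write $H(\R)$ for the hypergraph on $\R$ whose hyperedges are the
sets $r(p)$. If regions are ranges of antennae and colors are frequencies,
then a unique color in $r(p)$ is a frequency that reaches $p$ without
interference. See \cite{survey} for a survey. Asking for $k$ such
frequencies leads to the following notion, studied by Abellanas et
al.~\cite{abellanas} for points with respect to discs, and by Horev,
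Krakovski and Smorodinsky~\cite{hks} for regions.

\begin{definition}
Let $k\ge1$ be an integer. A coloring of $H$ is \emph{$k$-Strong
Conflict-Free} ($k$SCF) if every hyperedge $e$ has at least $\min\{k,|e|\}$
unique colors. The smallest number of colors in such a coloring is denoted
by $f_H(k)$.
\end{definition}

\paragraph{Our Contribution:}
We give a simpler proof of the main theorem of \cite{hks}, restated as
Theorem~\ref{th:main} below. Its core is a statement about arbitrary
hypergraphs. For $S\subseteq V$, let $H[S]=(S,\{e\cap S: e\in\E\})$ be the
sub-hypergraph induced by $S$.

\begin{theorem}
\label{th:greedy}
Let $c\ge1$ and $0\le\alpha\le1$. Let $H=(V,\E)$ have $n$ vertices, and
suppose that $H[S]$ has at most $c|S|^{1+\alpha}$ hyperedges of size two for
every $S\subseteq V$. Then, for every $k\ge1$,
\[
f_H(k)\le 7ck\sum_{j=1}^{n}j^{\alpha-1}.
\]
\end{theorem}

The sum is at most $1+\ln n$ if $\alpha=0$, and at most $n^{\alpha}/\alpha$
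otherwise. To state the geometric result, we recall the notion of
union-complexity. Throughout, a \emph{Jordan region} is a simple closed curve
together with its interior.

\begin{definition}
\label{def:union}
A \emph{corner} of a finite family of Jordan regions is a point on the
boundary of their union that belongs to at least two of the regions (and thus
to their boundaries). The \emph{union-complexity} of the family is its number
of corners, each counted once for every pair of boundaries that meet there.
We write $\U_{\R}(m)$ for the largest union-complexity of a subfamily of $\R$
with at most $m$ members.
\end{definition}

Under the customary general position assumption no three boundaries are
concurrent, and each corner counts once. The remark in
Section~\ref{sec:union} returns to this point.

\begin{theorem}[{\cite[Theorem~4]{hks}}]
\label{th:main}
Fix $c\ge1$ and $0\le\alpha\le1$. Suppose that a family $\R$ of $n\ge2$
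Jordan regions satisfies $\U_{\R}(m)\le cm^{1+\alpha}$ for all $m\le n$.
Then, for every $k\ge1$,
\[
f_{H(\R)}(k)=
\begin{cases}
O(k\log n) & \text{if } \alpha=0,\\
O(kn^{\alpha}) & \text{if } 0<\alpha\le1,
\end{cases}
\]
where the implied constants depend only on $c$ and $\alpha$.
\end{theorem}

Pseudo-discs in general position satisfy $\U_{\R}(m)\le6m$ \cite{klps}, so
they need only $O(k\log n)$ colors. The same holds for arbitrary discs,
because a small generic increase of the radii destroys no hyperedge.
Rectangles can have quadratic union-complexity, but the known bound for them
is also a consequence of Theorem~\ref{th:main}.

\begin{theorem}[{\cite[Theorem~5]{hks}}]
\label{th:rects}
If $\R$ consists of $n\ge2$ axis-parallel rectangles, then
$f_{H(\R)}(k)=O(k\log^2n)$ for every $k\ge1$.
\end{theorem}

Earlier proofs pass through the \emph{$(k+1)$-colorful} colorings of Aloupis
et al.~\cite{aloupis}, in which each hyperedge $e$ receives at least
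$\min\{k+1,|e|\}$ colors. The shortest one that we know is due to Jartoux,
Keller, Smorodinsky and Yuditsky~\cite{jksy}, who obtain the case $\alpha=0$
of Theorem~\ref{th:greedy} up to the constant factor. It has three parts.
First, Clarkson--Shor sampling~\cite{cs}, in the form given by Ackerman,
Keszegh and P\'alv\"olgyi~\cite{akp}, shows that few pairs of vertices lie in
a common small hyperedge. Second, an induction on the number of vertices
constructs a colorful coloring of every induced sub-hypergraph. Third, the
reduction of \cite{hks} repeatedly removes the largest class of a colorful
coloring. This reduction is justified in \cite{hks} by another induction,
over the largest colors in a hyperedge.

We keep the sampling step and dispense with the other two. Each color class
is selected directly, by a greedy rule whose correctness takes one paragraph.
This rule and its analysis are our contribution. The two lemmas that we use
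are known: the sampling bound, and a geometric estimate of
Smorodinsky~\cite{smoro} that is quoted without proof in \cite{hks}. We prove
both, so Theorems~\ref{th:greedy}--\ref{th:rects} depend on no outside
result.

The rule has several ancestors. Removing one color class at a time is the
method of \cite{even} and of Har-Peled and Smorodinsky~\cite{hs}, who also
find the classes directly when $k=1$, by a randomized construction. The graph
that we consult is a higher order Delaunay graph, as in
\cite{abellanas,aloupis,hks}. Taking a vertex of minimum degree and
discarding its neighbors is the classical way to find an independent set.
Finally, the inductions in \cite{smoro,aloupis,jksy} also rebuild their graph
after a deletion.\\

\noindent
\textbf{Organization.} Section~\ref{sec:greedy} presents the rule and proves
Theorem~\ref{th:greedy}. Theorem~\ref{th:main} is derived in
Section~\ref{sec:union}, and Theorem~\ref{th:rects} in
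Section~\ref{sec:rects}.

\section{A Greedy Rule For Strong Conflict-Free Coloring}
\label{sec:greedy}

This section contains the proof of Theorem~\ref{th:greedy}. Fix $H=(V,\E)$
and $k$. For $A\subseteq V$, let $G(A)$ be the graph on $A$ in which two
vertices are adjacent if they lie in a common hyperedge $e$ with
$|e\cap A|\le k+1$.

The rule works in rounds, one for each color. It maintains the set $W$ of
uncolored vertices, and the set $A\subseteq W$ of those still available for
the current color. The graph $G(A)$ always refers to the \emph{current} set
$A$, so it may gain edges as $A$ shrinks.\\

\noindent
\textbf{Greedy Rule:}\\
\textbf{Input:} Any hypergraph $H=(V,\E)$ and an integer $k\ge1$.\\
\textbf{Output:} A $k$SCF-coloring of $H$.
\begin{algorithmic}[1]
\STATE $W\leftarrow V$, $i\leftarrow0$
\WHILE{$W\ne\emptyset$}
  \STATE \textbf{New round:} $i\leftarrow i+1$, $A\leftarrow W$.
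  \WHILE{$A\ne\emptyset$}
    \STATE \textbf{Select:} Let $u$ be a vertex of minimum degree in $G(A)$.
    \STATE \textbf{Color:} Give $u$ the color $i$ and delete it from $W$.
    \STATE \textbf{Postpone:} Delete from $A$ the vertex $u$ and its
    neighbors in $G(A)$.
  \ENDWHILE
\ENDWHILE
\end{algorithmic}

\medskip
To bound the degree of the selected vertex we use the sampling argument of
Clarkson and Shor~\cite{cs} (compare \cite[Lemma~22]{akp}). The following
form will serve again in Section~\ref{sec:union}.

\begin{lemma}
\label{lem:sample}
Let $A$ be a finite set and let $t\ge1$ be an integer. Consider finitely many
\emph{items}, each having two distinct \emph{ends} in $A$ and at most $t-1$
further elements of $A$ as \emph{blockers}. Say that $S\subseteq A$
\emph{exposes} an item if $S$ contains both of its ends and none of its
blockers. If every $S\subseteq A$ exposes at most $b|S|$ items, then there
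are at most $3tb|A|$ items.
\end{lemma}

\begin{proof}
Put each element of $A$ in $S$ independently with probability $1/t$. An item
is exposed with probability at least $t^{-2}(1-1/t)^{t-1}\ge1/(3t^2)$, where
$0^0=1$. The expected number of exposed items is at most $b|A|/t$. Hence the
number of items is at most $3t^2\cdot b|A|/t$. \qed
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{th:greedy}.}
We first check that the coloring is $k$SCF. Let $e$ be a hyperedge. If no
color is repeated in $e$, there is nothing to prove. Otherwise let $i$ be the
largest color repeated in $e$, and let $u$ and $v$, in this order, be the last
two vertices of $e$ to receive it. Consider the set $A$ at the moment when
$u$ is selected. The vertex $v$ survives this step, so $v\in A$ and $v$ is
not adjacent to $u$ in $G(A)$. Therefore $|e\cap A|\ge k+2$. The vertices of
$(e\cap A)\setminus\{u,v\}$ are colored after $u$, and by the choice of $u$
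and $v$ they do not receive the color $i$. These are at least $k$ vertices
whose colors exceed $i$, and all such colors are unique in $e$.

Next we show that each round colors many vertices. Suppose that a round
begins with $|W|=m$, and let $A$ be the available set at any of its steps.
Regard each edge $uv$ of $G(A)$ as an item with ends $u,v$. Its blockers are
the other vertices of $e\cap A$, where $e$ is one fixed hyperedge witnessing
the edge; there are at most $k-1$ of them. If $S\subseteq A$ exposes $uv$,
then $\{u,v\}=e\cap S$ is a hyperedge of $H[S]$. So $S$ exposes at most
$cm^{\alpha}|S|$ items. By Lemma~\ref{lem:sample}, $G(A)$ has at most
$3ckm^{\alpha}|A|$ edges, and hence minimum degree at most $6ckm^{\alpha}$.
Each step thus deletes at most $7ckm^{\alpha}$ vertices from $A$, and the
round colors at least $m^{1-\alpha}/(7ck)$ vertices.

Finally, give weight $j^{\alpha-1}$ to the vertex that is selected when
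$|W|=j$. Every vertex colored in the round above has weight at least
$m^{\alpha-1}$, so every color class has weight at least $1/(7ck)$. The total
weight is $\sum_{j=1}^{n}j^{\alpha-1}$, and the bound follows. \qed

\medskip
\noindent
\textbf{Remark.} It is essential to rebuild $G(A)$ after each step. If $V$ is
the only hyperedge and $n\ge k+2$, then $G(V)$ has no edges, and yet $V$
cannot be a color class. Large hyperedges of this kind are the reason for the
auxiliary colorings in \cite{hks,jksy}. Under the greedy rule they need no
separate treatment, since they become visible in $G(A)$ as soon as only $k+1$
of their vertices are available.

\medskip
\noindent
\textbf{Remark.} We do not need the general reduction of
\cite[Theorems~1 and~2]{hks}, but the same reasoning recovers its asymptotic
bounds. Suppose that every $m$-vertex induced sub-hypergraph has a
$(k+1)$-colorful coloring with at most $\ell m^{\alpha}$ colors, and let each
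round take a largest class of such a coloring of $H[W]$. The weights above
show that there are at most $\ell\sum_{j\le n}j^{\alpha-1}$ rounds. If $i$ is
the largest color repeated in $e$, then in round $i$ the set $e\cap W$
repeats an auxiliary color, so it must have at least $k+1$ auxiliary colors.
At least $k$ of its vertices therefore receive colors larger than $i$, and
these colors are unique in $e$.

\section{$\boldsymbol{k}$-Strong Conflict-Free Coloring of Planar Regions}
\label{sec:geometry}

By Theorem~\ref{th:greedy}, all that remains is to count hyperedges of size
two, a task in which neither $k$ nor colorings play a role.

\subsection{Regions of Low Union-Complexity}
\label{sec:union}

Here we prove Theorem~\ref{th:main}. Apart from the explicit constant and the
treatment of degenerate families, the next lemma is due to
Smorodinsky~\cite{smoro}. We follow the standard approach of charging to
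boundary intersections of small depth.

\begin{lemma}
\label{lem:pairs}
Let $\A$ be a family of $m$ Jordan regions in which every subfamily $S$ has
union-complexity at most $b|S|$. Then $H(\A)$ has at most $(54b+1)m$
hyperedges of size two.
\end{lemma}

\begin{proof}
Call a point $y$ \emph{shallow} if it is a corner of $\A\setminus T_y$ for
some set $T_y$ of at most two regions. Fix such a set $T_y$, and let
$s_y\ge2$ be the number of regions of $\A\setminus T_y$ containing $y$. For
each pair of these regions, form an item with that pair as ends and with
$T_y$ as blockers. The items exposed by a subfamily $S$ make distinct
contributions to its union-complexity. Hence Lemma~\ref{lem:sample}, with
$t=3$, gives $\sum_y\binom{s_y}{2}\le9bm$. The point $y$ lies in at most
$s_y+2$ regions, and $\binom{s+2}{2}\le6\binom{s}{2}$ for $s\ge2$. So at most
$54bm$ pairs of regions share a shallow point.

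Now let $\{u,v\}=r(x)$ be a hyperedge of $H(\A)$ such that $u\cap v$ contains
no shallow point. We claim that some region $w$, possibly $u$ or $v$,
satisfies $r(y)=\{u,v,w\}$ for all $y\in\partial w$. Such a $w$ determines
$\{u,v\}$, which is $r(y)$ if $|r(y)|=2$ and $r(y)\setminus\{w\}$ otherwise.
So the claim leaves at most $m$ further hyperedges, and the lemma follows.

Move from $x$ along a ray to the first point $z$, possibly $x$ itself, that
lies on a boundary. Then $z\in u\cap v$. At most one other region contains
$z$, since otherwise $z$ would be a corner of $\A\setminus\{u,v\}$. Let $w$
be this region if it exists; if not, let $w\in\{u,v\}$ have $z$ on its
boundary. Put
\[
Q=\{y\in\partial w: r(y)=\{u,v,w\}\},\qquad
\B=(\A\setminus\{u,v\})\cup\{w\}.
\]
We have $z\in Q$, and $\partial w$ is connected. It therefore suffices to show
that $Q$ is closed and open in $\partial w$.

The points of $Q$ lie in $u\cap v$ and on the boundary of $\bigcup\B$, and so
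does any limit $y$ of such points. As $y$ is not a corner of $\B$, it lies in
no region of $\B$ except $w$. Thus $y\in Q$, and $Q$ is closed.

A point $y\in Q$ has a neighborhood that meets no region except $u,v,w$. If
$y$ is not interior to $Q$ in $\partial w$, then it is a limit of points of,
say, $\partial w\setminus u$; in particular $u\ne w$. Near $y$, these points
lie on the boundary of the union of $\B\cup\{u\}$. So $y\in u\cap w$ is a
corner of $\B\cup\{u\}$, and hence shallow, a contradiction. Thus $Q$ is
open. \qed
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{th:main}.}
The sub-hypergraph of $H(\R)$ induced by a set $\A$ of $m$ regions is
$H(\A)$. By Lemma~\ref{lem:pairs} with $b=cm^{\alpha}$, it has at most
$55cm^{1+\alpha}$ hyperedges of size two. Apply Theorem~\ref{th:greedy} with
$55c$ in place of $c$. \qed

\medskip
\noindent
\textbf{Remark.} The definition of union-complexity in \cite{hks} does not
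discuss points common to three or more boundaries; Definition~\ref{def:union}
counts them once per pair. This choice matters only for
Lemma~\ref{lem:pairs}, the estimate that \cite{hks} imports from
\cite{smoro}. Under any convention for which that estimate holds,
Theorem~\ref{th:greedy} yields Theorem~\ref{th:main} in the same way.

\subsection{Axis-Parallel Rectangles}
\label{sec:rects}

We conclude with Theorem~\ref{th:rects}. The splitting by vertical lines and
the count of corners are taken from \cite{smoro,hks}. There they serve to
build an auxiliary coloring, whereas we apply Theorem~\ref{th:main} to the
pieces directly.\\

\noindent
\textbf{Proof of Theorem~\ref{th:rects}.}
Enlarge the rectangles slightly, so that no hyperedge is lost and no two
sides are collinear. Draw a vertical line with exactly half of the vertical
sides strictly on each side of it. The rectangles that it meets form a
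\emph{group}. At most half of the rectangles lie entirely to its left, and at
most half entirely to its right; recurse on these two families. The groups
formed at one depth of the recursion make up a \emph{layer}. There are at
most $1+\log_2n$ layers, and rectangles from different groups of one layer
are disjoint.

Take any $m$ rectangles from one layer. Each corner of this family lies on
exactly two boundaries, where a horizontal side $h$ crosses a vertical side
from the same group. Let $\lambda$ be the line of that group. Among the
crossings on $h$ to the right of $\lambda$, consider the one farthest from
$\lambda$. The rectangle whose vertical side creates it also meets $\lambda$,
and so contains the others in its interior. The same holds on the left. Hence
$h$ carries at most two corners, and the union-complexity is at most $4m$.

By Theorem~\ref{th:main}, each layer has a $k$SCF-coloring with $O(k\log n)$
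colors. Use disjoint sets of colors for different layers. A hyperedge $e$
with $d_j$ rectangles in layer $j$ then has at least
$\sum_j\min\{k,d_j\}\ge\min\{k,|e|\}$ unique colors. \qed

\end{document}
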